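\documentclass[12pt,eqsecnum,amsmath,amssymb,aps]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Bounds on Potts Model Partition Functions in a Generalized
External Field and Extremal Trees for Weighted-Set Graph Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We study the partition function $Z(G,q,s,v,w)$ of the $q$-state Potts model in
a magnetic field acting on $s$ of the $q$ spin values. For the ferromagnet on
any connected graph $G$, with multiple edges allowed, we derive two-sided
bounds in terms of zero-field partition functions and prove that they are
optimal in two senses. On every graph they are at least as strong as any
general bound that is linear in zero-field partition functions at the same
temperature, including the bounds of Shrock and Xu. Their worst-case ratio is
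the smallest possible for bounds determined by the Tutte polynomial. We also
give a closed-form lower bound which, at low temperature, attains this optimal
ratio up to a factor independent of the size of the graph. For trees we prove
that the path minimizes $Z$ at all temperatures, for the antiferromagnet as well
as the ferromagnet, and we find the cases of equality. The proof applies to
every two-state spin system. It shows that all graphs with two vertex orbits are
Hoffman-London, which answers a question of Galvin {\it et al.} for complete
multipartite graphs with two part sizes.

\end{abstract}

\maketitle

\section{Introduction}

This paper asks how closely the zero-field partition function of the $q$-state
Potts model determines the partition function in a field that acts on a set
$I_s=\{1,...,s\}$ of spin values. Throughout, $G$ is a connected graph with $n$
vertices and $e(G)$ edges, and multiple edges are allowed. The Hamiltonian is
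\beq
{\cal H}=-J\sum_{\langle xy\rangle}\delta_{\sigma_x,\sigma_y}
-H\sum_x {\bf 1}[\sigma_x\in I_s] \ .
\eeq
At inverse temperature $\beta$ we put $v=e^{\beta J}-1$ and $w=e^{\beta H}$, so
that $v>0$ is the ferromagnet and $-1\le v<0$ the antiferromagnet. Extending a
formula of Wu \cite{wu}, Shrock and Xu \cite{phs,sx} wrote the partition
function as
\beq
Z(G,q,s,v,w)=\sum_{G'\subseteq G}v^{e(G')}\prod_{C}u_{|C|} \ , \qquad
u_m=q-s+sw^m \ .
\label{cluster}
\eeq
Here $G'$ runs over spanning subgraphs, $C$ runs over the components of $G'$,
and $|C|$ is the number of vertices of $C$. We use Eq. (\ref{cluster}) as the
definition for real $0<s<q$ and $w>0$, and often abbreviate it to $Z(G)$.

Replacing every $u_m$ by $Q$ gives the zero-field partition function $Z(G,Q,v)$
\cite{fk}, which is equivalent to the Tutte polynomial. Setting $v=-1$ in Eq.
(\ref{cluster}) gives the weighted-set chromatic polynomial $Ph(G,q,s,w)$. The
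identity $Z(G,q,s,v,w)=w^nZ(G,q,q-s,v,1/w)$ exchanges the ranges $w>1$ and
$w<1$.

The principal inequality of Ref. \cite{sx} is
\beq
Z(G,u_1,v)\le Z(G,q,s,v,w)\le w^nZ(G,u_1/w,v)
\quad {\rm for} \ v\ge0, \ w\ge1 \ .
\label{old}
\eeq
The ratio of its two sides can approach $w^{n-1}$. It was also shown there, for
$v\ge0$, that the star $S_n$ maximizes $Z$ among trees and that the path $L_n$
lies below the trees $Y_n$, which have one fork at an end.

Later work identified the field-dependent partition function with a polynomial
of vertex-weighted graphs \cite{em}, building on Ref. \cite{nw}, and expanded it
over spanning trees \cite{mm}. Ruozzi \cite{ruozzi} proved that the Bethe
approximation is a lower bound for the ferromagnet in a uniform field. That
bound is of a different kind from (\ref{old}): it is computed from the graph
itself, and in general it is not exact at $w=1$. To our knowledge, the best
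bounds obtainable from zero-field data have not been determined.

The problem for trees belongs to the extremal theory of graph homomorphisms.
Sidorenko \cite{sid} proved that the star is a maximizer for every target graph.
The path need not be a minimizer \cite{leon,cl}, even for arbitrarily large $n$
and a target with four vertex orbits \cite{long}. Csikv\'ari and Lin \cite{cl}
asked for which targets it always is. Galvin {\it et al.} \cite{hl} call these
targets Hoffman-London and give a sufficient condition, the increasing columns
property. Their argument covers the ferromagnetic case of our model, but the
condition fails for every $v<0$. They leave open whether complete multipartite
graphs with more than two parts are Hoffman-London.

In Section \ref{bounds} we improve both sides of (\ref{old}), and in Section
\ref{optimal} we prove that the new bounds are optimal. In Section \ref{trees}
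we prove that the path is a minimizer for every two-state spin system. This
includes the Potts antiferromagnet in a generalized field and the polynomial
$Ph$.

\section{Some Basic Properties of $Z(G,q,s,v,w)$}

\subsection{Reduction to Weighted Trees}

We first recall the spanning tree expansion \cite{nw,em,mm} in the form that we
need. Give each vertex $x$ a positive integer weight $m_x$, and define $Z(G,m)$
by Eq. (\ref{cluster}) with $|C|$ replaced by the total weight of $C$. A loop
contributes a factor $1+v$. For any other edge $e$, splitting the sum according
to whether $e\in G'$ gives
\beq
Z(G,m)=Z(G-e,m)+vZ(G/e,m) \ ,
\label{dc}
\eeq
where the merged vertex of $G/e$ carries the sum of the two weights.

Start with unit weights, remove loops as they appear, and apply Eq. (\ref{dc})
only to edges that lie on cycles. All of the graphs remain connected, so the
process ends with
\beq
Z(G)=\sum_\alpha\omega_\alpha Z(T_\alpha,m_\alpha) \ .
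\label{expand}
\eeq
Each $(T_\alpha,m_\alpha)$ is a tree of total weight $n$, and each
$\omega_\alpha$ is a product of powers of $v$ and $1+v$. No property of the
$u_m$ was used. The same expansion therefore holds with $u_m\equiv Q$, when a
tree with $i$ edges contributes $Q(Q+v)^i$. Hence
\beq
Z(G,Q,v)=Q\sum_{i=0}^{n-1}b_i(G)\,(Q+v)^i \ , \qquad
b_i(G)=\sum_{\alpha:\,e(T_\alpha)=i}\omega_\alpha \ .
\label{bi}
\eeq
Thus the $b_i(G)$ are the Taylor coefficients of $Z(G,Q,v)/Q$ at $Q=-v$, and
they are nonnegative for $v>0$.

\subsection{Two-State Systems on Trees}

A two-state system consists of weights $c_0,c_1>0$ and a symmetric $2\times2$
matrix $B$ with $B_{00},B_{11}\ge0$ and $B_{01}>0$. Its partition function on a
tree $T$ is
\beq
Z_{c,B}(T)=\sum_{\xi\in\{0,1\}^{V(T)}} \ \prod_xc_{\xi_x}
\prod_{\langle xy\rangle}B_{\xi_x\xi_y} \ .
\label{twostate}
\eeq
The Potts model with field variable $z$ corresponds to
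\beq
c_0=q-s, \quad c_1=sz, \quad B_{00}=1+\frac{v}{q-s}, \quad
B_{11}=1+\frac{v}{s}, \quad B_{01}=1 \ .
\label{potts}
\eeq
More generally, with these values and any $z>0$,
\beq
Z(T,m)=\sum_\xi\prod_x c_{\xi_x}\Big(\frac{w^{m_x}}{z}\Big)^{\xi_x}
\prod_{\langle xy\rangle}B_{\xi_x\xi_y} \ .
\label{weighted}
\eeq
To see this, write $B_{ab}=1+(B_{ab}-1)$ and expand. A component with $k$
vertices and total weight $j$ has $k-1$ edges, and $\xi$ is constant on it. It
therefore contributes $v^{k-1}(q-s+sw^j)$, as required.

For a general two-state system, let $\lambda$ be the largest eigenvalue of
$M_{ab}=\sqrt{c_ac_b}\,B_{ab}$, with positive unit eigenvector $\psi$. Put
\beq
\pi_a=\psi_a^2 \ , \qquad P_{ab}=\frac{M_{ab}\psi_b}{\lambda\psi_a} \ ,
\qquad g_a=\sqrt{c_a/\pi_a} \ .
\eeq
Then $P$ is a stochastic matrix with stationary distribution $\pi$. Choose $\xi$
at a root of $T$ according to $\pi$, and propagate it along the edges with $P$.
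Every $\xi_x$ then has distribution $\pi$. If $d_x$ is the degree of $x$, the
probability of $\xi$ is
$\lambda^{-e(T)}\prod_x\psi_{\xi_x}^{2-d_x}\prod_{\langle xy\rangle}
M_{\xi_x\xi_y}$. Consequently
\beq
\prod_xc_{\xi_x}\prod_{\langle xy\rangle}B_{\xi_x\xi_y}
=\lambda^{e(T)}\,{\rm Prob}(\xi)\prod_xg_{\xi_x}^{2-d_x} \ , \qquad
\sum_x(2-d_x)=2 \ .
\label{markov}
\eeq
We write $\E$ for expectations. This Markov chain was used by Csikv\'ari and
Lin \cite{cl} in their entropy bound for homomorphisms of trees.

\section{Upper and Lower Bounds on $Z(G,q,s,v,w)$ for $v>0$}
\label{bounds}

In this section and the next we take $v>0$. For $0\le i\le n-1$, let
$\Lambda^-_{n,i}$ and $\Lambda^+_{n,i}$ be the minimum and maximum of $Z(T,m)$
over the finitely many weighted trees with $i$ edges and total weight $n$. These
numbers do not depend on $G$.

The maximum can be evaluated by means of an inequality from Ref. \cite{sx},
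\beq
u_1u_{j+k-1}-u_ju_k=s(q-s)w(w^{j-1}-1)(w^{k-1}-1)\ge0 \ .
\label{logconvex}
\eeq
Deleting $k$ edges from a weighted tree leaves $k+1$ components. By repeated use
of (\ref{logconvex}), the product of their $u$ factors is at most
$u_1^ku_{n-k}$. Equality always holds for the star whose center has weight $n-i$
and whose leaves have weight 1. Therefore
\beq
\Lambda^+_{n,i}=\sum_{k=0}^i\binom{i}{k}v^{i-k}u_1^ku_{n-k}
=sw^n\Big(\frac{u_1}{w}+v\Big)^i+(q-s)(u_1+v)^i \ .
\label{lamplus}
\eeq
Bounding each term of Eq. (\ref{expand}) and using Eq. (\ref{bi}), we obtain our
first result.

\medskip
\noindent{\bf Theorem 1.} {\it For every connected graph $G$ and all $v,w>0$,
\beq
Z_-(G)\le Z(G,q,s,v,w)\le Z_+(G) \ , \qquad
Z_\pm(G)=\sum_{i=0}^{n-1}b_i(G)\Lambda^\pm_{n,i} \ .
\label{new}
\eeq
The upper bound equals}
\beq
Z_+(G)=\frac{sw}{u_1}\,w^nZ(G,u_1/w,v)+\frac{q-s}{u_1}\,Z(G,u_1,v) \ .
\label{upper}
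\eeq

By polynomial interpolation, $Z_-(G)$ is also a linear combination of zero-field
partition functions, with coefficients that depend on $G$ only through $n$. The
upper bound (\ref{upper}) is a weighted average of the two sides of
(\ref{old}), and it is an equality for stars. Theorem 4 below shows that
$\Lambda^-_{n,n-1}=Z(L_n)$, so the lower bound is an equality for paths.

We next derive a lower bound that uses only one zero-field partition function.
For the system (\ref{potts}), let $D=z(s+v)-(q-s+v)$ and
$R=[D^2+4s(q-s)z]^{1/2}$. The eigenvalue $\lambda$ and the probability
$\phi\equiv\pi_1$ are
\beq
\lambda(z)=\frac{q-s+v+z(s+v)+R}{2} \ , \qquad
\phi(z)=\frac12\Big(1+\frac DR\Big) \ .
\eeq
Define
\beq
Q_z=\lambda(z)\,z^{-\phi}-v \ , \qquad
\kappa_z=\Big(\frac s\phi\Big)^{\phi}\Big(\frac{q-s}{1-\phi}\Big)^{1-\phi} \ .
\eeq
Note that $\prod_ag_a^{2\pi_a}=\kappa_zz^\phi$. The weighted
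arithmetic-geometric mean inequality gives
\beq
\lambda=\psi^TM\psi=\Big(\sum_a\pi_ag_a\Big)^2+v\sum_a\pi_az^a
\ge z^\phi(\kappa_z+v) \ ,
\eeq
so $Q_z\ge\kappa_z>0$.

Now insert Eq. (\ref{markov}) into Eq. (\ref{weighted}) and apply Jensen's
inequality. This step is a vertex-weighted form of the bound in Ref. \cite{cl}.
For a tree with $i$ edges and total weight $n$,
\begin{align}
Z(T,m)&=\lambda^i\,\E\prod_xg_{\xi_x}^{2-d_x}(w^{m_x}/z)^{\xi_x}\nonumber\\
&\ge\lambda^i\,\kappa_zz^\phi\,(w^nz^{-i-1})^\phi
=\kappa_z\,w^{n\phi}(Q_z+v)^i \ .
\label{jensen}
\end{align}
The dependence on $i$ is exactly that of Eq. (\ref{bi}). Multiplying by $b_i(G)$
and summing proves the following.

\medskip
\noindent{\bf Theorem 2.} {\it For every connected graph $G$ and all
$v,w,z>0$,}
\beq
Z(G,q,s,v,w)\ge Z_-(G)\ge\frac{\kappa_z}{Q_z}\,w^{n\phi(z)}\,Z(G,Q_z,v) \ .
\label{lower}
\eeq

For example, take $z=w$ and $G=L_n$. The right-hand side is then
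$\kappa_ww^\phi\lambda(w)^{n-1}$, which reproduces the exact free energy of the
chain in a field. The lower bound in (\ref{old}) grows only as $(u_1+v)^n$.

Small graphs give a further illustration. For $n\le3$ there is only one weighted
tree for each $i$, so both bounds in (\ref{new}) are equalities. For $n=4$ there
are two weighted trees for each of $i=1,2,3$, and
$\Lambda^+_{4,i}-\Lambda^-_{4,i}=v^{i-1}(u_1u_3-u_2^2)$. Hence
\beq
Z_+(G)-Z_-(G)=s(q-s)w(w-1)^2\,(b_1+vb_2+v^2b_3) \quad {\rm for} \ n=4 \ .
\eeq
The difference is of second order in the field for every fixed $G$. Indeed, a
product of $k$ factors $u_j$ of total weight $n$ equals
$q^k[1+ns(w-1)/q]+O((w-1)^2)$, however the weight is divided. For $n\ge2$, the
two sides of (\ref{old}) differ already at first order.

\section{Optimality of the Bounds and Tutte-Equivalent Graphs}
\label{optimal}

\subsection{General}

Every weighted tree can be approximated by unweighted graphs. Given $(T,m)$ with
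$i$ edges and total weight $n$, replace each vertex $x$ by a path on $m_x$
vertices, and attach the edges of $T$ to arbitrary vertices of the corresponding
paths. Then replace each of the $n-1-i$ new edges by $\ell$ parallel edges. Call
the resulting $n$-vertex graph $G_\ell(T,m)$.

A bundle of $\ell$ parallel edges acts as one edge with variable
$v_\ell=(1+v)^\ell-1$. Thus, identically in $Q$ and $v$,
\beq
Z(G_\ell,Q,v)=Q(Q+v)^i(Q+v_\ell)^{n-1-i} \ .
\label{gell}
\eeq
Graphs of this form with the same $n$, $i$ and $\ell$ are therefore
Tutte-equivalent. As $\ell\to\infty$ we have $v_\ell\to\infty$, and the leading
power of $v_\ell$ gives
\beq
\frac{Z(G_\ell,Q,v)}{v_\ell^{\,n-1-i}}\to Q(Q+v)^i \ , \qquad
\frac{Z(G_\ell,q,s,v,w)}{v_\ell^{\,n-1-i}}\to Z(T,m) \ .
\label{limits}
\eeq
Define $\Gamma_n=\max_i\,\Lambda^+_{n,i}/\Lambda^-_{n,i}$.

\medskip
\noindent{\bf Theorem 3.} {\it Fix $n$, $q$, $s$, $w$ and $v>0$, and let all
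graphs be connected with $n$ vertices.

(a) Let ${\cal A}$ be a linear functional on polynomials in $Q$, which may depend
on the fixed parameters. If ${\cal A}[Z(G,\cdot,v)]\le Z(G)$ for all $G$, then
${\cal A}[Z(G,\cdot,v)]\le Z_-(G)$ for all $G$. The same statement holds with
both inequalities reversed and $Z_+$ in place of $Z_-$.

(b) One has $Z_+(G)/Z_-(G)\le\Gamma_n$ for all $G$, and
\beq
\Gamma_n=\sup\Big\{\frac{Z(G_1)}{Z(G_2)} \ : \ G_1,G_2 \
\text{Tutte-equivalent}\Big\} \ .
\label{gamma}
\eeq
Hence no pair of positive bounds determined by the Tutte polynomial has a
worst-case ratio smaller than that of (\ref{new}).}
\medskip

To prove (a), put $a_i={\cal A}[Q(Q+v)^i]$, so that
${\cal A}[Z(G,\cdot,v)]=\sum_ia_ib_i(G)$. Apply the hypothesis to $G_\ell(T,m)$
and let $\ell\to\infty$. The first limit in (\ref{limits}) holds coefficientwise
among polynomials of degree at most $n$, so $a_i\le Z(T,m)$. This is true for
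every weighted tree with $i$ edges and total weight $n$, whence
$a_i\le\Lambda^-_{n,i}$. The conclusion follows from $b_i(G)\ge0$. Upper bounds
are treated in the same way.

The first claim in (b) also follows from $b_i(G)\ge0$. Tutte-equivalent graphs
have the same $Z_\pm$, so the supremum in Eq. (\ref{gamma}) is at most
$\Gamma_n$. For the reverse inequality, choose $i$ attaining $\Gamma_n$, and
apply Eqs. (\ref{gell}) and (\ref{limits}) to weighted trees attaining
$\Lambda^+_{n,i}$ and $\Lambda^-_{n,i}$. This completes the proof.

Part (a) covers both sides of (\ref{old}), and every other bound consisting of a
prefactor times $Z(G,Q,v)$ with a transformed argument $Q$.

\subsection{Size of the Optimal Ratio}

By symmetry we may assume $w>1$. Put $X=v+u_1/w$, and for real $\mu\ge1$ define
\beq
f(\mu)=\ln\frac{w^\mu X}{\lambda(w^\mu)} \ , \qquad
\rho(\mu)=e^{f(\mu)/\mu} \ .
\eeq
As $\mu\to\infty$, $f(\mu)$ tends to $\ln[X/(s+v)]>0$. Hence $\rho$ attains its
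maximum $\rho_*$ at some finite $\mu_*\ge1$. For $z\ge1$ we have both
$\lambda(z)\ge\lambda(1)=q+v>X$ and $\lambda(z)\ge z(s+v)$. It follows that
\beq
\rho_*<w \qquad {\rm and} \qquad \rho_*\le1+\frac{q-s}{w(s+v)} \ .
\label{rhostar}
\eeq

First-order perturbation theory for $M$ gives $d\ln\lambda/d\ln z=\phi$. With
$z=w^\mu$, this yields
\beq
f'=(1-\phi)\ln w \ , \qquad f-\mu f'=\ln\frac{X}{Q_z+v} \ .
\label{fprime}
\eeq
Also, Eq. (\ref{lamplus}) implies
$sw^nX^i\le\Lambda^+_{n,i}\le u_1w^{n-1}X^i$. Therefore
\beq
\frac{\Lambda^+_{n,i}}{\kappa_zw^{n\phi}(Q_z+v)^i}
\le\frac{u_1}{w\kappa_z}\exp\big[nf'+i(f-\mu f')\big] \ .
\label{ratio}
\eeq
At $\mu=\mu_*$ we have $f-\mu f'\ge0$, with equality if $\mu_*>1$. In either case
the exponent in (\ref{ratio}) is at most $n\ln\rho_*$.

Thus, for $z=w^{\mu_*}$, the closed-form bounds (\ref{upper}) and (\ref{lower})
differ by a factor of at most $(u_1/w\kappa_z)\rho_*^n$ on every connected graph.
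The worst-case factor per vertex has been reduced from $w$ to $\rho_*$. By
(\ref{rhostar}), it tends to 1 at low temperature and also in a strong field.

In the other direction, let $\mu$ be an integer dividing $n$. The path with
$i+1=n/\mu$ vertices, each of weight $\mu$, has partition function
$\sqrt c^{\,T}M^i\sqrt c\le u_\mu\lambda(w^\mu)^i$. Together with (\ref{jensen})
and (\ref{ratio}), this gives
\beq
\frac{sw^\mu}{u_\mu}\,\rho(\mu)^{n-\mu}\le\Gamma_n
\le\frac{u_1}{w\kappa_z}\,\rho_*^{\,n} \ , \qquad z=w^{\mu_*} \ .
\label{sandwich}
\eeq

The growth rate can be found exactly when $Q_w\le u_1/w$. By Eq. (\ref{fprime}),
this condition says that $f(1)\ge f'(1)$. The exponent in (\ref{ratio}) at
$\mu=1$ is then at most $nf(1)$. Hence, for all $n$,
\beq
\frac{sw}{u_1}\Big[\frac{u_1+wv}{\lambda(w)}\Big]^{n-1}\le\Gamma_n\le
\frac{u_1}{w\kappa_w}\Big[\frac{u_1+wv}{\lambda(w)}\Big]^{n}
\quad {\rm if} \ Q_w\le \frac{u_1}{w} \ .
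\label{exact}
\eeq
In this regime the bounds (\ref{upper}) and (\ref{lower}), with $z=w$, have the
optimal worst-case ratio up to a factor independent of $n$. This remains true if
only simple graphs are allowed, because the left-hand side of (\ref{exact}) is a
lower bound on $Z(S_n)/Z(L_n)$.

The condition holds at all sufficiently low temperatures. Indeed, as
$v\to\infty$ we have $\lambda(w)=w(s+v)+O(1/v)$ and $1-\phi=O(1/v^2)$, so that
$Q_w\to s<u_1/w$.

As an example, take $q=5$, $s=2$, $w=2$ and $v=10$. Then $u_1=7$,
$\lambda(w)=25$ and $\phi=12/13$. The condition $Q_w\le u_1/w$ reads
$2\le(27/25)^{13}$, which follows from Bernoulli's inequality. The worst-case
factor per vertex falls from 2 to $27/25$, and no bounds determined by the Tutte
polynomial can achieve less.

\section{Tree Graphs}
\label{trees}

\subsection{General Two-State Systems}

We now consider an arbitrary two-state system on an $n$-vertex tree $T$, with
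$n\ge3$. Label the states so that $p\equiv\pi_1\le1/2$, and put $r=p/(1-p)\le1$.
Let $\Pi$ be the matrix with both rows equal to $\pi$. Then
$P=\Pi+\theta(I-\Pi)$, where $\theta$ is the second eigenvalue of $P$.
Nonnegativity of $P$ gives $-r\le\theta\le1$. By Eq. (\ref{markov}),
\beq
Z_{c,B}(T)=\lambda^{n-1}g_0^2\,\E\,\gamma^Y \ , \qquad
\gamma=\frac{g_1}{g_0} \ , \qquad Y=\sum_x(2-d_x)\xi_x \ .
\label{zy}
\eeq

The variable $Y$ is an integer, and $\E Y=2p$ for every tree. On the path, $Y$ is
the sum of the two end spins. It then takes only the values 0, 1 and 2, and it
equals 2 with probability $p^2+p(1-p)\theta^{n-1}$. We write $k_+=\max(k,0)$. The
following lemma says that the path minimizes $\E(Y-1)_+$.

\medskip
\noindent{\bf Lemma.} {\it For every tree with $n\ge3$ vertices,}
\beq
\E(Y-1)_+\ge p^2+p(1-p)\theta^{n-1} \ .
\label{key}
\eeq

We prove this first at the two endpoints of the range of $\theta$. If $\theta=1$,
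all spins are equal, and both sides of (\ref{key}) equal $p$.

Next let $\theta=-r$, so that $P_{01}=r$ and $P_{11}=0$. The vector
$\eta_a=(-r)^{-a}$ satisfies $P\eta=\theta\eta$. In
$\E\prod_x\eta_{\xi_x}^{2-d_x}$, averaging over one leaf produces a factor
$\theta$ and raises the exponent at its neighbor by one. What remains is the same
expression for the tree with that leaf removed. By induction,
\beq
\E(-r)^{-Y}=\theta^{n-1}\sum_a\pi_a\eta_a^2=\frac{1-p}{p}\,\theta^{n-1} \ .
\eeq
Define
\beq
h(k)=pk+p^2\big[(-r)^{-k}-1\big] \ .
\eeq
Then $\E h(Y)$ equals the right-hand side of (\ref{key}) for every tree, so it
suffices to show that $\E[(Y-1)_+-h(Y)]\ge0$. The function $h$ agrees with
$(k-1)_+$ at $k=0,1,2$, but it can be much larger for large $k$. Averaging over
the leaves removes this difficulty.

Condition on the spins at all vertices that are not leaves. These contribute an
integer $k\le0$ to $Y$. A leaf whose neighbor has spin 1 has spin 0. The other
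leaves, say $N$ in number, independently have spin 1 with probability $r$. Thus
$Y=W_N+k$, where $W_N$ is binomial with parameters $N$ and $r$. Since
$\E(-r)^{-W_N}=(-r)^N$, the conditional expectation of $(Y-1)_+-h(Y)$ is
\beq
\Delta(N,k)=\E(W_N+k-1)_+-p(Nr+k)+p^2\big[1-(-r)^{N-k}\big] \ .
\eeq

We claim that $\Delta(N,k)\ge0$ for all integers $N\ge0$ and $k\le1$. On the
boundary of this region we have $\Delta(0,1)=-h(1)=0$ and, using $r(1-p)=p$,
\begin{align}
\Delta(0,k)&=p|k|+p^2\big[1-(-r)^{|k|}\big]\ge0 &&{\rm for} \ k\le0 \ ,\\
\Delta(N,1)&=p(N-1)+p^2\big[1-(-r)^{N-1}\big]\ge0 &&{\rm for} \ N\ge1 \ .
\end{align}
For $N\ge1$ and $k\le0$, conditioning on one of the $N$ trials gives
\beq
\Delta(N,k)=r\,\Delta(N-1,k+1)+(1-r)\,\Delta(N-1,k) \ .
\eeq
The claim follows by induction on $N$. This proves (\ref{key}) for $\theta=-r$.

For general $\theta$, let $\theta_*=1$ if $\theta\ge0$ and $\theta_*=-r$
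otherwise. Let $P_*$ be the corresponding transition matrix, and put
$t=\theta/\theta_*\in[0,1]$. Then $P=tP_*+(1-t)\Pi$. We may therefore generate
$\xi$ by cutting each edge independently with probability $1-t$ and running
independent stationary $P_*$ chains on the resulting pieces. With probability
$t^{n-1}$ no edge is cut, and one of the endpoint cases applies.

Now fix a nonempty set of cut edges. Contracting the pieces gives a tree with at
least two leaves, so there are two pieces that each meet exactly one cut edge.
Let $Y_1$ and $Y_2$ be their contributions to $Y$. On each of these pieces
$\sum_x(2-d_x)=1$, so $\E Y_1=\E Y_2=p$. The rest of $Y$ is independent of
$(Y_1,Y_2)$ and has mean zero. By Jensen's inequality, dropping it cannot
increase $\E(Y-1)_+$.

Any convex function $F$ satisfies $F(k)\ge F(0)+k[F(1)-F(0)]$ at every integer
$k$. Hence $\E F(Y_j)\ge(1-p)F(0)+pF(1)$ for $j=1,2$. Applying this to the
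independent variables $Y_1$ and $Y_2$ in turn gives
$\E(Y_1+Y_2-1)_+\ge p^2$. Averaging over the cuts, we find
\beq
\E(Y-1)_+\ge t^{n-1}\big[p^2+p(1-p)\theta_*^{n-1}\big]+(1-t^{n-1})p^2 \ ,
\eeq
which is (\ref{key}). This proves the lemma.

To state the theorem, let $\delta_a=\sum_bB_{ab}c_b$. We call a tree balanced if
the two classes of its bipartition differ in size by at most one.

\medskip
\noindent{\bf Theorem 4.} {\it For every two-state system and every $n$-vertex
tree $T$,
\beq
Z_{c,B}(T)\ge Z_{c,B}(L_n) \ .
\label{path}
\eeq
If $T\ne L_n$, equality holds if and only if either $\delta_0=\delta_1$, or
$B_{00}=B_{11}=0$ and $T$ is balanced.}
\medskip

For $n\le3$ there is nothing to prove. Otherwise, convexity gives, for every
integer $k$,
\beq
\gamma^k\ge1+(\gamma-1)k+(\gamma-1)^2(k-1)_+ \ .
\label{convex}
\eeq
Equality holds at $k=0,1,2$, and only there if $\gamma\ne1$. Set $k=Y$ and take
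expectations. For the path, both (\ref{convex}) and (\ref{key}) are equalities.
Hence Eq. (\ref{zy}) and the lemma give (\ref{path}).

It remains to find the cases of equality. We have $\gamma=1$ exactly when
$\sqrt c$ is an eigenvector of $M$, that is, when $\delta_0=\delta_1$. All trees
then have the same partition function. Suppose that $\gamma\ne1$ and that $T$ has
a vertex $x$ with $d_x\ge3$.

If $B_{00}>0$, the configuration with $\xi_x=1$ and all other spins 0 has
positive probability, and it has $Y=2-d_x<0$. If $B_{11}>0$, the opposite
configuration has positive probability, and it has $Y=d_x>2$. In either case
(\ref{path}) is strict. If $B_{00}=B_{11}=0$, then $c_0\ne c_1$, and a tree with
classes of sizes $j$ and $n-j$ has partition function
$B_{01}^{n-1}(c_0^jc_1^{n-j}+c_1^jc_0^{n-j})$. This is least exactly when the
tree is balanced. The proof is complete.

For completeness we recall why the star is the maximizer \cite{sid,lp}. Use the
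chain with transition probabilities $B_{ab}c_b/\delta_a$, whose stationary
distribution is proportional to $c_a\delta_a$. The exponents $d_x-1$ are
nonnegative and sum to $n-2$, so H\"older's inequality gives
\beq
Z_{c,B}(T)=\Big(\sum_ac_a\delta_a\Big)\,\E\prod_x\delta_{\xi_x}^{\,d_x-1}
\le\sum_ac_a\delta_a^{n-1}=Z_{c,B}(S_n) \ .
\eeq

\subsection{The Potts Model and Weighted-Set Colorings}

Take the system (\ref{potts}) with $z=w$, for which $\delta_0=u_1+v$ and
$\delta_1=u_1+wv$. For every $n$-vertex tree $T$ we obtain
\beq
Z(L_n)\le Z(T)\le Z(S_n) \quad {\rm for} \ v\ge-\min(s,q-s), \ w>0 \ .
\label{treebounds}
\eeq
For integers $1\le s\le q-1$, this includes the whole physical range $v\ge-1$,
and in particular the polynomial $Ph$. The path is the unique minimizer except
when $v(w-1)=0$ or $v=-s=-q/2$.

The range of $v$ in (\ref{treebounds}) cannot be enlarged. For the forked tree on
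five vertices one has \cite{sx}
\beq
Z(Y_5)-Z(L_5)=s(q-s)v^2w(w-1)^2\big[(q-s+v)+w(s+v)\big] \ .
\eeq
This is negative for large $w$ if $v<-s$, and for small $w$ if $v<-(q-s)$.

Finally, let ${\cal G}$ be a target graph, possibly with loops, whose vertices
fall into two classes of sizes $c_0$ and $c_1$. Suppose that each vertex of class
$a$ has exactly $N_{ab}$ neighbors in class $b$. Counting edges between the
classes shows that $B_{ab}=N_{ab}/c_b$ is symmetric. Coloring outward from a root
shows that the number of homomorphisms from $T$ to ${\cal G}$ is $Z_{c,B}(T)$. If
$B_{01}=0$, this number is the same for all $n$-vertex trees. Otherwise Theorem 4
applies. Hence every such graph is Hoffman-London, and this includes every graph
with two vertex orbits.

The increasing columns property of Ref. \cite{hl} requires $B_{aa}\ge B_{01}$ for
at least one of the two classes. Theorem 4 needs no such condition. For example,
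the complete multipartite graph with $s$ parts of size $j$ and $q-s$ parts of
size $k$ receives $k^nPh(T,q,s,j/k)$ homomorphisms from $T$. For $q\ge3$ and
$j\ne k$, the path is therefore the unique minimizer. This answers the question
of Ref. \cite{hl} for all complete multipartite graphs with two part sizes,
including the Tur\'an graphs.

\section{Conclusions}

We have replaced the two-sided inequality (\ref{old}) by the bounds (\ref{new})
and proved them optimal in the two senses of Theorem 3. For $w>1$, the new upper
bound improves the old one by a factor bounded independently of $n$, while the
improvement in the lower bound can be exponential in $n$. We have also shown that
the path minimizes every two-state partition function among trees. Together with
Sidorenko's theorem, this gives the exact extremes of $Z$ and $Ph$ over trees in
the whole physical range.

Several questions remain. We have no closed form for $\Lambda^-_{n,i}$ in general,
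and outside the regime of (\ref{exact}) the two growth rates in (\ref{sandwich})
need not agree. The proof of Theorem 3 uses multiple edges, so better bounds may
exist for restricted classes such as lattice graphs. Lastly, the proof of Theorem
4 depends on $Y$ being a single integer. It does not settle the case of complete
multipartite graphs with three or more part sizes, which corresponds to an
antiferromagnet in a field taking three or more values.

\end{document}
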